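# Maximal transports between stationary random measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haji-Mirsadeghi and Khezeli proved that their site-optimal Gale–Shapley algorithm balances any two ergodic stationary random measures on $\mathbb R^d$ with the same positive and finite intensity. We give a short, self-contained proof that uses neither stability nor Palm calculus, and that also covers non-ergodic measures with equal sample intensities. The proof rests on one pointwise equation, which we call maximality. This equation can also be solved by a one-line recursion, which constructs a balancing transport kernel without the Gale–Shapley algorithm.

## 1 Introduction

The Palm version of an ergodic stationary random measure $\Psi$ on $\mathbb R^d$ describes $\Psi$ as seen from a typical point of its mass. By a theorem of Thorisson [10], it can be realized as a random translate of $\Psi$. Such a translation can be read off from any translation-invariant kernel that transports a multiple of the Lebesgue measure to $\Psi$ (see [4] and [8]).

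Last and Thorisson [8] showed abstractly that invariant balancing kernels exist between any two jointly ergodic random measures with the same positive and finite intensity. Haji-Mirsadeghi and Khezeli [2] gave a construction, by extending the stable allocation of [3, 4] to arbitrary measures. Their main theorem [2, Theorem 4.8] says that the resulting *site-optimal density* is almost surely balancing. The proof there first shows that the density is stable. It then passes to the Palm distributions of the two measures, applies Neveu's exchange formula, and returns to almost sure statements through an ergodic zero–infinity dichotomy. The later extensions [5] and [6, Section 7.1] follow that construction.

In this paper we

- reprove the theorem for the same algorithm, with no further assumption on the measures (Theorem 4.8),
- and construct a balancing constrained density by a single recursion, which has no preferences, rejections or ties (Theorem 4.10).

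Both results come from the equation
$$(1-f(x,\xi))\,u(x)\,v(\xi)=0,$$
where $f$ is the density and $u,v$ are the fractions of mass that it leaves unmatched. Every flow-adapted constrained density that solves it is balancing (Theorem 4.2). For the site-optimal density, the equation is read directly from the radii in the algorithm. So stability, Palm distributions and the ergodic dichotomy all drop out. What remains uses only Tonelli's theorem and the convergence theorems for integrals. No result of [2] is assumed. We do not revisit the other theorems of [2], such as uniqueness and boundedness, which do rely on stability.

Several ingredients are borrowed. Combining mass transport with the fact that unmatched mass cannot survive on both sides is the method of [3, 4]. For allocations to discrete measures, this property was separated from stability in [7, Theorem 10.9] and [9, Section 3]. Maximality is the consequence of stability used in the proof of [2, Lemma 5.3]. The monotonicity and dominated convergence steps below are symmetric forms of those in [2, Lemmas 4.5 and 5.2]. The recursion appears to be new. It is an exhaustion argument, and its closest predecessor is the invariant greedy algorithm of Holroyd and Peres [4] on countable groups.

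Section 2 fixes the notation and Section 3 explains the idea for finite matchings. The statements are collected in Section 4 and proved in Section 5. Section 6 gives two examples.

## 2 Preliminaries

Let $M$ be the space of locally finite Borel measures on $\mathbb R^d$, with the $\sigma$-field generated by the maps $\mu\mapsto\mu(B)$. The measure with density $w$ with respect to $\mu$ is written $w\mu$. We write $B_r^\circ(z)$, $B_r(z)$ and $S_r(z)$ for the sets of points at distance $<r$, $\le r$ and $=r$ from $z$. Put $Q:=[0,1)^d$.

Fix a probability space $(\Omega,\mathcal F,\mathbb P)$ with a measurable flow $(\theta_s)_{s\in\mathbb R^d}$ that preserves $\mathbb P$. A **stationary random measure** is a measurable map $\Phi:\Omega\to M$ with $\Phi_{\theta_s\omega}(B)=\Phi_\omega(B+s)$. Its **intensity** is $\lambda_\Phi:=\mathbb E[\Phi(Q)]$. A jointly measurable function $F_\omega(x,\xi)$ is **flow-adapted** if $F_{\theta_s\omega}(x,\xi)=F_\omega(x+s,\xi+s)$.

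We call the random measures **ergodic** if every flow-invariant event has probability $0$ or $1$. We say that $\Phi$ and $\Psi$ have **equal sample intensities** if
$$\mathbb E[\mathbf 1_I\,\Phi(Q)]=\mathbb E[\mathbf 1_I\,\Psi(Q)]<\infty\quad\text{for every invariant event } I. \tag{2.1}$$
In the ergodic case this just means $\lambda_\Phi=\lambda_\Psi<\infty$.

Stationarity enters through two standard facts. The second is the mass transport principle (compare [3, Lemma 17]).

**Lemma 2.1.** *Let $\Phi$ and $\Psi$ be stationary random measures.*

*(i) $\mathbb E[\Phi(\mathbb R^d)]$ equals $0$ if $\lambda_\Phi=0$, and equals $\infty$ otherwise.*

*(ii) For every flow-adapted $F\ge0$,*
$$\mathbb E\int_Q\int_{\mathbb R^d}F(x,\xi)\,\Psi(d\xi)\,\Phi(dx)=\mathbb E\int_Q\int_{\mathbb R^d}F(x,\xi)\,\Phi(dx)\,\Psi(d\xi).$$

## 3 Motivation: Maximal matchings

Consider $n$ sites and $n$ centers, where any site may be matched to any center. The algorithm of Gale and Shapley [1] ends with a perfect matching, and the reason does not depend on the preferences. An unmatched site has applied to every center, and an unmatched center has rejected nobody, so the two cannot coexist. In other words, the matching is maximal. The two sides have equally many unmatched members, so they have none.

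For random measures, Lemma 2.1 replaces the counting. The finite case also suggests a cheaper construction: keep adding pairs for as long as there is room.

## 4 Definitions and Main Results

### 4.1 Maximal densities

Let $\varphi,\psi\in M$. For a function $f(x,\xi)$ on $\mathbb R^d\times\mathbb R^d$, we call $x$ a **site** and $\xi$ a **center**.

**Definition 4.1.** The **deficits** of a measurable function $f:\mathbb R^d\times\mathbb R^d\to[0,1]$ are
$$u(x):=1-\int f(x,\xi)\,\psi(d\xi),\qquad v(\xi):=1-\int f(x,\xi)\,\varphi(dx).$$
As in [2], $f$ is a **constrained density** if $u,v\ge0$ everywhere. It is **balancing** if, in addition, $u=0$ $\varphi$-a.e. and $v=0$ $\psi$-a.e. We call a constrained density **maximal** if
$$(1-f(x,\xi))\,u(x)\,v(\xi)=0\quad\text{for all }x,\xi. \tag{4.1}$$

If $f$ is balancing, then
$$T(x,B):=\int_B f(x,\xi)\,\psi(d\xi) \tag{4.2}$$
is a **$(\varphi,\psi)$-balancing transport kernel**. That is, $T(x,\mathbb R^d)=1$ for $\varphi$-a.e. $x$ and, by Tonelli's theorem, $\int T(x,\cdot)\,\varphi(dx)=\psi$.

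**Theorem 4.2.** *Let $\Phi$ and $\Psi$ be stationary random measures with equal sample intensities. If a flow-adapted function $F$ is almost surely a maximal density for $(\Phi,\Psi)$, then it is almost surely balancing.*

### 4.2 The site-optimal density

In the algorithm of [2], sites and centers perform the same operation: each selects the nearest unit of mass available to it.

**Definition 4.3.** Fix a default value $\kappa\in[0,1]$. For $m\in M$ and $z\in\mathbb R^d$, let
$$t:=\sup\{r\ge0:\ m(B_r^\circ(z))\le1\}.$$
The **cutoff** of $m$ at $z$ is the function $h\equiv1$ if $t=\infty$, and otherwise
$$h:=\mathbf 1_{B_t^\circ(z)}+\gamma\,\mathbf 1_{S_t(z)},\qquad \gamma:=\frac{1-m(B_t^\circ(z))}{m(S_t(z))},$$
where $\gamma:=\kappa$ if the denominator is zero. We call $t$ its **radius**.

**Lemma 4.4.** *(i) We have $0\le h\le1$ and $\int h\,dm\le1$. If $t<\infty$, then $\int h\,dm=1$.*

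*(ii) If $m\le m'$, then their radii and cutoffs at $z$ satisfy $t'\le t$ and $h'\le h$.*

**Algorithm 4.5 (site-optimal Gale–Shapley algorithm [2]).** Put $R_0:=0$. For $n\ge1$, define the application function $A_n$ and the rejection function $R_n$ in two steps, each with its own fixed default value.

(i) Let $\alpha_n(x,\cdot)$ be the cutoff of $(1-R_{n-1}(x,\cdot))\psi$ at $x$, and let $a_n(x)$ be its radius. Put
$$A_n:=\big(1-(1-\alpha_n)(1-R_{n-1})\big)\,\mathbf 1_{\{|x-\xi|\le a_n(x)\}}.$$

(ii) Let $\beta_n(\cdot,\xi)$ be the cutoff of $A_n(\cdot,\xi)\varphi$ at $\xi$, and let $r_n(\xi)$ be its radius. Put
$$R_n:=(1-\beta_n)A_n.$$

The **site-optimal density** is $f_s:=\lim_n A_n-\lim_n R_n$.

**Remark 4.6.** This is Algorithm 4.4 of [2], with its case distinctions written as products. The radii are the same whether open or closed balls are used. The constants $c$ and $c'$ of [2] are the values of $1-\alpha_n$ and $1-\beta_n$ on the boundary spheres. They are specified there by requiring $A_n-R_{n-1}$ and $A_n-R_n$ to have integral $1$, which by (5.2) below is our formula for $\gamma$. When the sphere has no mass, the defaults in [2] are $c=1$ (or any other constant) and $c'=0$. Our proof covers all fixed defaults.

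**Proposition 4.7.** *For all $\varphi,\psi\in M$, the limits defining $f_s$ exist and $f_s$ is a maximal density. It is jointly measurable in $(\varphi,\psi,x,\xi)$ and commutes with translations.*

Together with Theorem 4.2, this gives the main theorem of [2].

**Theorem 4.8.** *Let $\Phi$ and $\Psi$ be ergodic stationary random measures on $\mathbb R^d$ with equal, positive and finite intensities. More generally, let them be stationary with equal sample intensities. Then their site-optimal density is almost surely a balancing constrained density. Hence (4.2) defines a flow-adapted transport kernel that is almost surely $(\Phi,\Psi)$-balancing.*

### 4.3 A construction without preferences

This subsection is not needed for Theorem 4.8. It shows that all of Subsection 4.2 can be skipped if the goal is to construct some balancing constrained density.

Given $\varphi,\psi\in M$, put
$$k(x,\xi):=\sum_{j=1}^\infty\frac{2^{-j}\,\mathbf 1_{\{|x-\xi|\le j\}}}{1+\psi(B_j(x))+\varphi(B_j(\xi))}.$$
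Estimating term by term, we see that
$$0<k\le1,\qquad \int k(x,\xi)\,\psi(d\xi)\le1,\qquad \int k(x,\xi)\,\varphi(dx)\le1. \tag{4.3}$$

**Algorithm 4.9.** Put $f_0:=0$. With $u_n,v_n$ denoting the deficits of $f_n$, put
$$f_{n+1}(x,\xi):=f_n(x,\xi)+k(x,\xi)\,(1-f_n(x,\xi))\,u_n(x)\,v_n(\xi). \tag{4.4}$$

**Theorem 4.10.** *For all $\varphi,\psi\in M$, the functions $f_n$ increase to a maximal density $f_\infty$. Theorem 4.8 holds with $f_\infty$ in place of the site-optimal density.*

## 5 Proofs

*Proof of Lemma 2.1.* The cubes $Q+j$, $j\in\mathbb Z^d$, partition $\mathbb R^d$, and each has expected $\Phi$-mass $\lambda_\Phi$. This gives (i). For (ii), put
$$p(i,j):=\mathbb E\int_{(Q+i)\times(Q+j)}F\,d(\Phi\otimes\Psi).$$
By stationarity, $p(0,j)=p(-j,0)$. Now sum over $j\in\mathbb Z^d$. ∎

*Proof of Theorem 4.2.* Let $u$ and $v$ be the deficits of $F$, replaced by their positive parts on the exceptional null event. Then $u\Phi$ and $v\Psi$ are stationary random measures, and we must show that they vanish almost surely. For an invariant event $I$, apply Lemma 2.1(ii) to $\mathbf 1_IF$ and subtract the result from (2.1). This shows that
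$$\mathbf 1_I\,u\Phi\ \text{ and }\ \mathbf 1_I\,v\Psi\ \text{ have the same intensity.} \tag{5.1}$$

Take $I:=\{u\Phi\ne0\}$. On $I$, some site $x$ has $u(x)>0$. By (4.1), $F(x,\cdot)=1$ wherever $v>0$. Hence, almost surely on $I$,
$$\int v\,d\Psi\le\int F(x,\xi)\,\Psi(d\xi)\le1.$$
By Lemma 2.1(i), the intensity of $\mathbf 1_I\,v\Psi$ is zero. By (5.1), so is that of $\mathbf 1_I\,u\Phi=u\Phi$. By (5.1) with $\Omega$ in place of $I$, so is that of $v\Psi$. Thus both measures vanish almost surely. ∎

*Proof of Lemma 4.4.* (i) If $t=\infty$, then $m(\mathbb R^d)\le1$. If $t<\infty$, continuity of $m$ from below and from above gives $m(B_t^\circ(z))\le1\le m(B_t(z))$. So $\gamma\in[0,1]$ and $\int h\,dm=1$.

(ii) Clearly $t'\le t$, and this implies $h'\le h$ unless $t'=t<\infty$. In that case, passing from $m$ to $m'$ can only decrease the non-negative numerator of $\gamma$ and increase its denominator. So $\gamma'\le\gamma$ if $m(S_t(z))>0$. If $m(S_t(z))=0$, then $m(B_t^\circ(z))=1$ and both numerators vanish. Then $\gamma'\in\{0,\kappa\}$, while $\gamma=\kappa$. ∎

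*Proof of Proposition 4.7.* By induction, $A_n$ and $R_n$ take values in $[0,1]$. If $R_{n-1}\le R_n$, then Lemma 4.4(ii) and the two formulas of the algorithm give, in turn,
$$a_n\le a_{n+1},\quad \alpha_n\le\alpha_{n+1},\quad A_n\le A_{n+1},\quad r_n\ge r_{n+1},\quad \beta_n\ge\beta_{n+1},\quad R_n\le R_{n+1}.$$
Since $R_0=0\le R_1$, all these sequences are monotone and have limits.

Because $R_{n-1}\le R_n\le A_n$, the function $R_{n-1}$ vanishes where $|x-\xi|>a_n(x)$. Therefore
$$A_n-R_{n-1}=\alpha_n(1-R_{n-1}),\qquad A_n-R_n=\beta_nA_n. \tag{5.2}$$
Both expressions lie in $[0,1]$ and converge to $f_s$. Integrate the first against $\psi(d\xi)$ and the second against $\varphi(dx)$. By Lemma 4.4(i), the integrals are at most $1$, so $f_s$ is a constrained density by Fatou's lemma.

Suppose $\lim_n a_n(x)<\infty$. For all large $n$, the first expression, as a function of $\xi$, has integral $1$ and vanishes outside a fixed ball. So $u(x)=0$ by dominated convergence. The same argument for the second expression shows that $v(\xi)=0$ if $\lim_n r_n(\xi)<\infty$.

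Consequently, if $u(x)v(\xi)>0$, then both radii exceed $|x-\xi|$ for large $n$. For such $n$ we have $A_n(x,\xi)=1$ and $R_n(x,\xi)=0$, so $f_s(x,\xi)=1$. This is (4.1).

Finally, every step commutes with translations. For measurability, recall that the integral of a non-negative jointly measurable function against $\mu\in M$ is jointly measurable in $\mu$ and the remaining variables. In Definition 4.3 we have $\{t\ge r\}=\{m(B_r^\circ(z))\le1\}$, and $\gamma$ is an explicit function of two such integrals. Joint measurability of $A_n$ and $R_n$ follows by induction, and passes to the limit. ∎

*Proof of Theorem 4.8.* By Proposition 4.7, the site-optimal density of $(\Phi,\Psi)$ is flow-adapted and maximal. Apply Theorem 4.2. ∎

*Proof of Theorem 4.10.* Suppose $f_n$ is a constrained density, as $f_0$ is. Since $k,u_n,v_n$ take values in $[0,1]$, we have $f_n\le f_{n+1}\le1$. Integrating (4.4) and using (4.3) gives
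$$u_{n+1}(x)\ge u_n(x)\Big(1-\int k(x,\xi)\,\psi(d\xi)\Big)\ge0,$$
and likewise $v_{n+1}\ge0$. So the $f_n$ form an increasing sequence of constrained densities. By monotone convergence, their limit $f_\infty$ is a constrained density with deficits $u=\lim u_n$ and $v=\lim v_n$.

Letting $n\to\infty$ in (4.4) and dividing by $k>0$ gives (4.1). The recursion is jointly measurable and commutes with translations, so Theorem 4.2 applies. ∎

**Remark 5.1.** Every stable density in the sense of [2, Definition 4.12] is maximal, because a site and a center violating (4.1) desire each other. So Theorem 4.2 contains part (i) of [2, Theorem 4.14].

The other two parts, on unequal intensities, also need only maximality. Suppose $\Phi,\Psi$ are ergodic and $\lambda_\Phi<\lambda_\Psi<\infty$. By Lemma 2.1(ii), the intensity of $v\Psi$ is at least $\lambda_\Psi-\lambda_\Phi>0$. Its total mass is almost surely constant, hence infinite by Lemma 2.1(i). Thus $\Psi(\{v>0\})=\infty$ almost surely. Also $u\equiv0$ almost surely, since a single site with $u(x)>0$ would force $\int v\,d\Psi\le1$. The case $\lambda_\Phi>\lambda_\Psi$ is symmetric.

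## 6 Examples

**Example 6.1.** Maximality is strictly weaker than stability. Let $\varphi$ and $\psi$ both be the Lebesgue measure. Then $f_\infty$ is balancing, so $f_\infty(x,\xi)<1$ for some pair $(x,\xi)$. But $f_\infty\ge f_1=k>0$ everywhere, so both $x$ and $\xi$ exchange mass with partners at distance greater than $|x-\xi|$. Hence this pair is unstable.

**Example 6.2.** Without stationarity, a maximal density can leave mass unmatched on both sides. For $\varphi=\psi=\frac12\delta_0$, the density $f\equiv1$ is maximal and $u\equiv v\equiv\frac12$. In the proof of Theorem 4.2, Lemma 2.1(i) excludes this kind of bounded remainder.
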